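\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Circles Through Many Prescribed Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any $k$ vertices of a $k$-connected graph lie on a cycle (Dirac), and for $k\ge3$ so do any $k+1$, unless some $k$ vertices cut the graph into more than $k$ components (Watkins and Mesner). We show that an approximate form of this obstruction is the only one for as many as $k^{1+c}$ vertices, where $c>0$ is an absolute constant and $k$ is large. If such a set $S$ lies on no cycle, then there are a vertex set $X$ and $|X|+2$ disjoint, pairwise non-adjacent connected subgraphs, each meeting $S$ and each having at most $k^{1-c}$ neighbours outside $X$. The order and the degrees of the graph are unrestricted.

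It follows that a $k$-connected, $\tau$-tough set of at most $k\tau^c/2$ vertices lies on a cycle, for any $\tau\le k$. We also find, asymptotically, the largest induced star whose exclusion forces a cycle through any $k^{1+c}$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Given finitely many points in a graph, when does one arc, or one circle, pass through all of them? There is an obvious reason why the answer may be no: deleting $n$ points cuts an arc into at most $n+1$ parts, and a circle into at most $n$. Gartside, Mamatelashvili and Pitz \cite{GMP} classified the graphs in which any $n$ points lie on an arc, and counting conditions of this kind run through their answer. Since their points may lie inside edges, the classification stops changing at $n=7$. For prescribed \emph{vertices}, the problem with which they begin, there is no such collapse. Here one would like to know how far connectivity and the counting obstruction tell the whole story.

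The classical results concern sets which are barely larger than the connectivity. By Dirac's theorem \cite{Dirac}, any $k$ vertices of a $k$-connected graph lie on a cycle. Watkins and Mesner \cite{WM} showed for $k\ge3$ that the counting obstruction is the only one for $k+1$ vertices, and Kelmans and Lomonosov \cite{KL} dealt with $k+2$. Recently Li and Yang \cite[Proposition~2.1]{LY}, building on H\"aggkvist and Mader \cite{HM}, reached $1.01k$. They show that if $12\le z\le k/100$ and a set of at most $k+z$ vertices lies on no cycle, then some cut $Z$ leaves at least $|Z|-4.33z$ components meeting that set. We know of no comparable result for larger sets.

In this paper we pass to $Ck$ vertices for every constant $C$, and in fact to $k^{1+c}$ vertices. In this range the exact counting obstruction is no longer the only one, as examples of Meredith \cite{Mer} show. Theorem~\ref{main} says that it is the only one up to a small leak. If $S$ lies on no cycle, then there are a set $X$ and $|X|+2$ disjoint, pairwise non-adjacent connected subgraphs meeting $S$, each with at most $\eps k$ neighbours outside $X$. Each of these subgraphs has at least $k$ neighbours altogether, and if its few neighbours outside $X$ were absent then $S$ would not even lie on an arc. Only the set $S$ needs to be $k$-connected, the graph may be infinite, and up to $\sqrt k$ independent edges may be prescribed as well.

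Two consequences involve no approximation. Chv\'atal \cite{Chv} conjectured that every sufficiently tough graph is Hamiltonian, and a proof has recently been announced \cite{tough}. One can ask the same about a prescribed set $S$, counting only those components which meet $S$ (for this notion of toughness see \cite{GGHT}). A tough set may lie in a graph which is far from tough, so \cite{tough} does not apply directly, and we do not use it. Corollary~\ref{cortough} shows that toughness $\tau$ multiplies Dirac's bound by a power of $\tau$. In particular, for sets of size $Ck$ a toughness depending only on $C$ suffices. For $S=V(G)$ this last statement follows from \cite{BBHV}. Secondly, Flandrin, Gy\H{o}ri, Li and Shu \cite{FGLS} found a cycle through any $2k$ vertices of a $k$-connected graph with no induced $K_{1,4}$. Corollary~\ref{corstar} gives $k^{1+c}$ vertices when only $K_{1,k-o(k)}$ is excluded, and this size of star is asymptotically best possible.

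The proof moves the two ends of a path around a fixed cycle, in the manner of Woodall's hopping lemma \cite{Woo}. The extremal choice of the cycle is taken from \cite{HM,LY}. Removing vertices and putting them back later is a variant of the method of insertible vertices \cite{Ain}, merging cycles by exchanging two connections is a standard device for Euler tours, and Lemma~\ref{sink} is a simple relative of the robust components of \cite{KLOS}. We add two ideas. The first is to divide the cycle, however long it is, into few cells which form a dense digraph. The second is to move the two ends side by side, leaving behind switches which afterwards allow one end to move alone.

\section{Preliminaries}

All graphs are simple, and prescribed sets are finite.

\subsection{Notation and Conventions}

We write $N(K)$ for the set of vertices outside $K$ with a neighbour in $K$. Cycles are oriented. The subpath of a cycle $C$ from $u$ to $v$ is $C[u,v]$, and a round bracket omits the corresponding end. A \emph{$C$-path} has two distinct ends on $C$ and no inner vertex on $C$. It may be a single edge, even an edge of $C$. A \emph{fan} from $v$ to a set $A\not\ni v$ is a family of paths, its \emph{legs}, which start at $v$, are otherwise disjoint, and meet $A$ exactly in their last vertices. The edges of a digraph are called \emph{arrows}, loops are allowed, and $e(A,A')$ counts the arrows from $A$ to $A'$.

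Let $S\subseteq V(G)$. An \emph{$S$-component} is a component which meets $S$. The set $S$ is \emph{$k$-connected in $G$} if $|S|>k$ and $G-Z$ has only one $S$-component whenever $|Z|<k$. It is \emph{$\tau$-tough in $G$} if $|Z|\ge\tau n$ whenever $G-Z$ has $n\ge2$ $S$-components.

\subsection{Background from graph theory}

We use Menger's theorem in the following form, see \cite[\S3.3]{Diestel}.

\begin{theorem}\label{menger}
The largest number of legs in a fan from $v$ to $A$ equals the least size of a set which avoids $v$ and meets all paths from $v$ to $A$. In particular, if $S$ is $k$-connected in $G$ and $v\in S\setminus A$, then there is such a fan with $\min\{k,|A\cap S|\}$ legs.
\end{theorem}

The next two facts follow from inclusion--exclusion and from greedy colouring, respectively.

\begin{lemma}\label{count}
(a) Among $2n$ subsets of an $N$-element set, each of size at least $N/n$, some two share at least $N/(2n^2)$ elements.

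(b) If each of $n$ objects rules out at most $d$ others, then there are at least $n/(2d+1)$ objects of which none rules out another. \qed
\end{lemma}

\subsection{Background on dense digraphs}

Let $\lambda\ge100$, $\mu=\lambda^{40}$ and $k\ge\mu$ be integers. A \emph{layering from} a vertex set $U$ of a digraph is a sequence of disjoint sets $L_1,\dots,L_\ell$, with $0\le\ell\le\mu$, such that
\begin{itemize}
\item every vertex of $L_1$ has at least $|U|/\mu$ in-neighbours in $U$, and
\item for $i>1$, every vertex of $L_i$ has at least $k/\mu$ in-neighbours in $L_1\cup\dots\cup L_{i-1}$.
\end{itemize}
The layers may meet $U$.

\begin{lemma}\label{sink}
In a digraph with at most $\lambda^4k$ vertices, let $R_0\ne\emptyset$ be a set of vertices, each of which has at least $k/2$ out-neighbours, at most $k/\lambda^2$ of them outside $R_0$. Then there is a non-empty $R\subseteq R_0$ such that
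\begin{enumerate}
\item every vertex of $R$ has at most $k/\lambda$ out-neighbours outside $R$, and at least $k/\lambda^{15}$ in-neighbours in $R$, and
\item for every non-empty $U\subseteq R$, some layering from $U$ has union $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=\lambda^4k$ and $\theta=\lambda^{-15}$. Let $R'\subseteq R_0$ be a smallest non-empty set all of whose vertices have at most $(2n-|R'|)/\lambda^6$ out-neighbours outside $R'$. The set $R_0$ qualifies, so $R'$ exists, and $|R'|\ge k/3$.

Suppose that $R'=A\mathbin{\dot\cup}A'$ with $|A|\ge k/4$ and $|A'|\ge k/\lambda^2$, and put $d=|A'|/(2\lambda^6)<k/4$. More than $d$ vertices of $A$ have more than $d$ out-neighbours in $A'$. Otherwise we could delete these vertices and $A'$, contradicting the choice of $R'$. Hence $e(A,A')>d^2\ge\theta k|A'|$.

Let $R\subseteq R'$ be smallest with $|R|\ge k/4$ and $e(R,R'\setminus R)\le\theta k|R'\setminus R|$. By the last paragraph $|R'\setminus R|<k/\lambda^2$. So every vertex of $R$ has at most $3k/\lambda^2$ out-neighbours outside $R$, and at least $k/3$ inside. By minimality,
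\[
e(A,R\setminus A)>\theta k|R\setminus A|\quad\text{whenever $A\subsetneq R$ and $|A|\ge k/4$.}
\]
Taking for $A$ the complement of one vertex completes the proof of (1).

For (2), let $L_1$ consist of the vertices of $R$ with at least $|U|/\mu$ in-neighbours in $U$. Counting the arrows from $U$ gives $|L_1|\ge k/3-n/\mu\ge k/4$. If $A$ is the union of the layers found so far, let the next layer consist of the vertices of $R\setminus A$ with at least $\theta k/2$ in-neighbours in $A$. If $|R\setminus A|\le\theta k/2$, this is all of $R\setminus A$, by (1). Otherwise the displayed inequality shows that the layer has at least $(\theta k)^2/(4n)$ vertices. Thus $R$ is exhausted after at most $4\lambda^{38}+2\le\mu$ layers.
\end{proof}

\section{Describing the Obstructions to Circles}

\subsection{The theorem and its consequences}

\begin{theorem}\label{main}
There is an absolute constant $\alpha\ge1$ with the following property. Let $S$ be $k$-connected in a (possibly infinite) graph $G$, let $0<\eps\le1/2$, and suppose that
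\[
K:=\left(\frac{|S|}{\eps k}\right)^{\alpha}\le k.
\]
Let $F$ be a set, possibly empty, of at most $\sqrt k$ independent edges of $G[S]$ which lie on a common cycle of $G$. Then at least one of the following holds.
\begin{enumerate}
\item Some cycle contains $S$ and $F$.
\item There are sets $X\subseteq Y\subseteq V(G)$ with $|Y|\le Kk$ such that at least $|X|+2$ of the $S$-components of $G-Y$ each have at most $\eps k$ neighbours outside $X$.
\end{enumerate}
\end{theorem}

In a $k$-connected graph any $k-1$ independent edges lie on a cycle \cite{HT}, so there the last condition on $F$ is automatic. The proof gives $\alpha=10^7$, which we have not tried to optimize. Put $c=1/(2\alpha)$. For large $k$, the choice $\eps=k^{-c}$ is allowed whenever $|S|\le k^{1+c}$, and gives the statement in the abstract. Note that each component in (2) has at least $k$ neighbours, and so at least $(1-\eps)k$ neighbours in $X$.

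\begin{cor}\label{cortough}
If $S$ is $k$-connected and $\tau$-tough in $G$, where $0<\tau\le k$, and $|S|\le k\tau^c/2$, then $S$ lies on a cycle.
\end{cor}

\begin{proof}
Take $\eps=1/2$, so that $2<K\le\sqrt\tau$. In case (2) we would have $|X|\ge k/2$, and hence $\tau\le|Y|/(|X|+2)<2K<\tau$.
\end{proof}

\begin{cor}\label{corstar}
Let $k$ be sufficiently large and $r\le k-k^{1-c}$. If $G$ has no induced $K_{1,r}$, then every set of at most $k^{1+c}$ vertices which is $k$-connected in $G$ lies on a cycle.
\end{cor}

\begin{proof}
Take $\eps=k^{-c}$. In case (2), more than $|X|$ components would each have at least $r$ neighbours in $X$. Some vertex of $X$ would then have neighbours in $r$ different components, giving an induced $K_{1,r}$.
\end{proof}

It suffices to prove Theorem~\ref{main} for finite graphs. Indeed, by Menger's theorem the hypotheses pass to all finite subgraphs containing a certain finite subgraph. If (1) fails, choose in each of them sets $X$ and $Y$ as in (2), and one vertex of $S$ from each of the components. Take the limits of these three sets, which have bounded size, along an ultrafilter that for each finite subgraph contains the set of its finite supergraphs. The limits satisfy (2) in $G$, since any failure would be witnessed by finitely many paths.

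So from now on $G$ is finite and (1) fails. Put
\[
\lambda=\left\lceil\frac{50|S|}{\eps k}\right\rceil,\quad
\mu=\lambda^{40},\quad h=\mu^{11},\quad B=h^5,\quad\Delta=B^3,\quad w=\Delta^3.
\]
Then $100\le\lambda\le(|S|/\eps k)^7$, and with $\alpha=10^7$ we have $k\ge K\ge w^{10}$.

\subsection{Cutting and repairing a cycle}

Some cycle contains $F$ and at least two vertices of $S$. For $F\neq\emptyset$ this is assumed. Otherwise either $S$ is a clique, or Menger's theorem applies to two of its vertices. Choose such a cycle $C$, and $s\in S\setminus V(C)$, so that $T=S\cap V(C)$ is as large as possible and, subject to this, the component $H$ of $G-V(C)$ containing $s$ is as small as possible. Then:
\begin{itemize}
\item[$(\star)$] No cycle through $F$ contains $T\cup\{s\}$, and none contains $T\cup N(H)$ together with a vertex of $H$.
\end{itemize}

Call the vertices of $T$ \emph{terminals}. By $(\star)$, the subpath of $C$ between two consecutive vertices of $N(H)$ has an inner terminal or is an edge of $F$. Hence $|N(H)|\le|T|$. As the edges of $F$ are independent, it also follows that $T\not\subseteq N(H)$. So $N(H)$ separates $s$ from a terminal, and
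\[
k\le|N(H)|\le|T|\le\lambda k.
\]

The vertices of $T\cup N(H)$ are the \emph{marks}. A \emph{segment} is either a single mark or a component of $C$ minus the marks. There are at most $4\lambda k$ segments. We group them into at most $5\lambda k/w$ \emph{windows}, each consisting of at most $w$ consecutive segments.

A terminal $t\in C(u,r)$ is \emph{loose for $(u,r)$} if it has a fan to $C[r,u]$ with $2B$ legs, whose ends lie in the segment of $u$ and at most $B$ other segments. By pairing up legs which end in the same segment, we see:
\begin{itemize}
\item[$(\dagger)$] If $t$ is not loose for $(u,r)$, then every fan from $t$ to $C[r,u]$ whose ends lie in $n$ segments has fewer than $n+2B$ legs.
\end{itemize}

For $u\in V(C)$, let $r$ be the first vertex after $u$ such that $C(u,r)$ contains either a terminal which is not loose for $(u,r)$, or $h$ marks. The \emph{slot} of $u$ is $I(u)=C(u,r)$. If the first alternative holds, fix such a terminal $t(u)$. Otherwise call $u$ \emph{idle}. The slot contains the rest of the segment of $u$, and the next mark. If $u'$ comes after $u$ in the same segment, then shortening legs shows that every terminal loose for $(u,r)$ is loose for $(u',r)$, for any $r$. So $I(u')$ ends no earlier than $I(u)$, and $u'$ is idle if $u$ is.

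Let $z$ be the last vertex of $I(u)$. Every terminal in $C(u,z)$ is loose for $(u,z)$. Fix a fan witnessing this for each of them, and call these the \emph{fans of $u$}. The \emph{range} of $u$ consists of its segment and the next $2h+2$ segments, and so covers $u$, $I(u)$ and the following vertex. The \emph{support} of $u$ consists of its range and the segments in which its fans end. It has at most $2hB$ segments.

A \emph{cut based at $u$} is a subpath $C[q,p]$ of $C[u,z]$ with $q\ne p$. Its \emph{entry} is $q$ and its \emph{exit} is $p$. To \emph{make} the cut is to delete its edges and inner vertices. Every terminal deleted in this way is the centre of one of the fans of $u$, which we call its fan.

\begin{lemma}\label{repair}
Let $C'$ be a cycle through $F$ obtained from $C$ by making at most $h$ disjoint cuts and adding as many $C$-paths, and let $v\in V(C')$. Suppose that for each deleted terminal, every leg of its fan meets $C'$. Then some cycle through $F$ contains $T$, $v$ and all the marks on $C'$.
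\end{lemma}

The condition on legs holds for a given cut if no other cut meets the support of its base.

\begin{proof}
Treat $v$ as a mark, and divide each cycle below into segments in the same way as $C$. Call a segment \emph{new} if it has been created or altered. The cycle $C'$ has at most $4h$ new segments, and at most $h^2$ marks are missing from it.

Shorten every leg of every missing terminal so that it ends at its first vertex on $C'$. For a given terminal, the ends then lie in new segments or in at most $B+2h+3$ old ones. We insert the missing terminals one by one. Throughout, each missing terminal will have at least $3B/2$ legs, ending in at most $5B/4$ segments.

Let $t$ be missing. At least $B/4$ pairs of its legs have ends which are consecutive within one segment, and the open intervals between these pairs are disjoint. There are at most $2Bh^2$ legs altogether, so one of the intervals contains at most $8h^2$ ends of legs. Replace this interval by the two legs through $t$. No mark and no edge of $F$ is lost. Discard the legs which ended in the interval, and shorten the other legs again.

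There are at most $h^2$ steps. So each terminal loses at most $8h^4\le B/2$ legs, and there are never more than $4h+3h^2$ new segments. The stated bounds are therefore maintained.
\end{proof}

A \emph{bridge} is a component of $G-V(C)-s$, and a \emph{link} is a $C$-path avoiding $s$. A link either is an edge or \emph{uses} exactly one bridge. We next fix the ways in which $s$ may enter a new cycle.

\begin{lemma}\label{start}
There is a fan $\Phi$ from $s$ to $C$ whose set of ends $A_1$ lies in one window $\omega_1$ and has size at least $w/\mu^2$, such that each $u\in A_1$ is not idle, has no vertex of $N(H)$ in its slot, and has no end of an edge of $F$ in its range.
\end{lemma}

\begin{proof}
Take a fan with $k$ legs, and discard the at most $2\sqrt k(2h+3)$ ends whose range contains an end of an edge of $F$. Let $u$ be a remaining end. If $I(u)$ met $N(H)$, we could make the cut from $u$ to the next vertex of $N(H)$, and add a path through $H$. Lemma~\ref{repair}, with $v\in H$, would then contradict $(\star)$. So the slots of the remaining ends avoid $N(H)$, and hence are disjoint. At most $2\lambda k/h$ of these ends are therefore idle. At least $k/2$ ends are left, and some window contains at least $w/(10\lambda)$ of them.
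\end{proof}

Call $u\in V(C)$ \emph{spoiled} if some vertex of $I(u)$ has a neighbour in a bridge which meets $\Phi$. Such a vertex lies in $N(H)$ and is a mark. Hence if $u$ is spoiled, so are the later vertices of its segment. No vertex of $A_1$ is spoiled.

\subsection{Dividing the cycle into cells}

The \emph{core} of a subpath $x$ of a segment is $\bigcap_{u\in x}I(u)$. This is the part of the slot of the first vertex of $x$ which lies after $x$. Two vertex sets are \emph{linked} if some link has an end in each.

\begin{lemma}\label{cells}
Each segment can be divided into at most $\lambda^3/4$ subpaths, called \emph{cells}, such that for every cell $x$:
\begin{enumerate}
\item all or none of its vertices are idle, and all or none are spoiled,
\item for $u\in x$, all but at most $k/\lambda$ of the segments linked to $I(u)$ are linked to the core of $x$, and
\item if $x$ is not idle, then its core is linked to at least $k/2$ segments.
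\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ run along a segment $P$. The set $I(u)\cap P$ decreases and the set $I(u)\setminus P$ increases. So for each segment $P'$, each of the statements `$I(u)\cap P$ is linked to $P'$' and `$I(u)\setminus P$ is linked to $P'$' changes its truth value at most once. There are at most $8\lambda k$ changes in all. Divide $P$ greedily into at most $8\lambda^2+1$ subpaths, inside each of which at most $k/\lambda$ changes occur. This gives (2), and two further divisions give (1).

For (3), let $u\in x$. By Theorem~\ref{menger}, $t(u)$ has a fan to $C-I(u)$ with at least $k-h-1$ legs avoiding $s$. By $(\dagger)$ they end in at least $k-3B$ segments. Each leg finishes with a link from $I(u)$, so (3) follows from (2).
\end{proof}

Define a digraph on the at most $\lambda^4k$ cells, with an arrow $x\to y$ whenever the core of $x$ is linked to $y$. Fix one such link for each arrow. The arrow \emph{lands} at the end of this link in $y$. A bridge \emph{touches} $x$ if it has a neighbour in the core of $x$. The vertices of $A_1$ are marks, and so are themselves cells.

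The vertices of a cell have a common range. A vertex $u$ \emph{disturbs} a cell $y$ if the support of $u$ meets the range of $y$, and a cell disturbs $y$ if its first vertex does. Each vertex disturbs at most $2hB(2h+3)\lambda^3\le B^2$ cells. Hence at most $\lambda^4k/B$ cells are disturbed by more than $\Delta$ cells.

A cell is \emph{admissible} if it is disturbed by at most $\Delta$ cells, lies outside $\omega_1$, and has no end of an edge of $F$ in its range. All but at most $k/\mu^8$ cells are admissible. A cell is \emph{good} if it is admissible and neither idle nor spoiled, and \emph{usable} if it is good or belongs to $A_1$.

\subsection{Moving two ends together}

Let $x$ and $y$ be distinct cells. A \emph{double track to $\{x,y\}$} is a sequence $Q_1,\dots,Q_n$ of $n\ge1$ pairs of usable cells such that, with $Q_{n+1}=\{x,y\}$,
\begin{itemize}
\item $Q_1\subseteq A_1$, and all four arrows from $Q_i$ to $Q_{i+1}$ are present for $i\le n$,
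\item each of $Q_1,\dots,Q_n$ lies within one window, and these windows are distinct,
\item no cell of $Q_1\cup\dots\cup Q_n$ disturbs another, and
\item among the $4n$ arrows, no two with different tails use the same bridge.
\end{itemize}

A double track alters $C$ as follows. A \emph{setting} chooses, for each $i\le n$, one of the two perfect matchings of arrows from $Q_i$ to $Q_{i+1}$. Add the links of the chosen arrows, and the two legs of $\Phi$ ending in $Q_1$. For each cell of $Q_1,\dots,Q_n$, one added path now ends in the cell and one starts in its core. Make the cut between these two vertices, based at the first vertex of the cell.

The two links arriving in $x$ and $y$ will be dealt with by an \emph{ending}. This consists of further cuts and links, such that for every setting all cuts are disjoint, the added paths are internally disjoint, and their ends pair up the entries and exits. The result is a disjoint union of cycles. The setting will affect neither the cyclic order of the cuts nor the way in which the ending joins them up. A \emph{piece} is a subpath of $C$ from an exit to the next entry.

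\begin{lemma}\label{switch}
Suppose that the cuts of the ending have their entries outside the windows of $Q_1,\dots,Q_n$. Then for some setting, one of the resulting cycles contains $s$ and all the chosen links of the double track.
\end{lemma}

\begin{proof}
Choose a setting with as few cycles as possible. The two links from $Q_i$ to $Q_{i+1}$ lie on the same cycle, since otherwise changing the setting at $i$ would merge two cycles. No other cut lies between the two cuts of $Q_i$, so a piece runs from the exit of the first to the entry of the second. This piece joins a link leaving $Q_i$ to a link arriving in $Q_i$ or, if $i=1$, to the path through $s$.
\end{proof}

We call this the \emph{main cycle}. It contains every piece which ends at an entry in a cell of $Q_1,\dots,Q_{n+1}$.

Double tracks will be found by working backwards through layerings. A \emph{stage} is a \emph{starting set} $A$ of at least $w/\mu^2$ cells in one window, followed by a layering from $A$. A \emph{plan} is a sequence of at most $2\mu$ stages whose starting sets lie in distinct windows. We require that the first starting set is $A_1$, and that every cell of a later starting set is good and has at least $k/\mu$ in-neighbours in the layers of the preceding stage. The plan is \emph{tidy} if at most $k/\mu^6$ cells in its layers fail to be good, and every bridge touches at most $2\mu\Delta$ of its usable cells.

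A \emph{pool} for a plan is a set of at least $k/\mu^3$ cells from the layers of its last stage. If that stage consists of a starting set $A$ alone, a pool is instead a set of at least $|A|/\mu^3$ cells of $A$. List the starting sets and layers of a plan in order. Lemma~\ref{count}(a) gives:
\begin{itemize}
\item[$(\ddagger)$] Among any $\mu^2$ cells from one set in the list, other than the first set, there are two whose common in-neighbours contain a pool for the part of the plan before that set.
\end{itemize}

\begin{lemma}\label{route}
Suppose that the common in-neighbours of $x$ and $y$ contain a pool for a tidy plan. Let $\Omega$ be a set of at most $2k/w^2$ windows, none containing a starting set, and let $Z$ be a set of at most $\Delta^2$ cells. Then there is a double track to $\{x,y\}$, with at most $4\mu^2$ pairs, which avoids $\Omega$ and $Z$ and has a pair in every starting set.
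\end{lemma}

\begin{proof}
We choose the pairs from last to first. At each step we have a pool of common in-neighbours of the pair chosen before, which at first is $\{x,y\}$.

If the pool lies in a starting set, its at least $w/\mu^5$ cells are our candidates. Otherwise delete from it the cells which are not good, and those whose window belongs to $\Omega$, contains a starting set, or contains a pair already chosen. At least $k/(2\mu^3)$ cells remain. At least $w/\mu^5$ of them lie in the same layer and the same window, and these are our candidates.

Discard the candidates in $Z$. Discard also those which disturb or are disturbed by a cell of the track already chosen, and those touched by a bridge already used. The cells already chosen are good, since the pair in $A_1$ is chosen last, and there are at most $8\mu^2$ of them. So at most $2\Delta^2$ candidates are discarded in all.

Say that a candidate $z$ rules out $z'$ if it disturbs $z'$, or if one of its two arrows to the previous pair uses a bridge touching $z'$. Each candidate rules out at most $5\mu\Delta$ others. By Lemma~\ref{count}(b) there are $\mu^2$ candidates of which none rules out another. If we have reached the first set of the list, take any two and stop. Otherwise take two as in $(\ddagger)$ and continue. Each step moves to an earlier set of the list, and no starting set is skipped.
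\end{proof}

We now build the first stage. Let $W_1$ consist of the cells with at least $|A_1|/\mu$ in-neighbours in $A_1$. By Lemma~\ref{cells}(3), $|W_1|\ge k/4$. Let $W_{i+1}$ consist of the cells outside $W_1\cup\dots\cup W_i$ with at least $k/\mu$ in-neighbours in that union. Stop just before the first such set with fewer than $k/\lambda^{12}$ cells. We obtain a layering $W_1,\dots,W_\ell$ from $A_1$, with $\ell\le\lambda^{16}$, and at most $2k^2/\lambda^8$ arrows leave its union $W$.

\begin{prop}\label{tidy}
The plan $(A_1;W_1,\dots,W_\ell)$ is tidy.
\end{prop}

\begin{proof}
First, every bridge touches fewer than $\Delta$ cells of $A_1$. Otherwise it avoids $\Phi$ and touches two cells of $A_1$, neither disturbing the other. Take a link through it between their cores, and make the cuts from the two cells to the ends of this link. The link joins the first vertices of the two pieces, and two legs of $\Phi$ join their last vertices. This is one cycle through $s$, and Lemma~\ref{repair} contradicts $(\star)$.

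From the core of each spoiled cell choose a path, through a bridge, to a first vertex of $\Phi$. \emph{Assign} the cell to the leg containing that vertex. We prove by induction on $i$ that
\begin{itemize}
\item[(a)] fewer than $k/\mu^8$ admissible cells of $W_i$ are idle,
\item[(b)] fewer than $\Delta$ admissible cells of $W_i$ are assigned to any one leg, and
\item[(c)] every bridge touches fewer than $\Delta$ good cells of $W_i$.
\end{itemize}
As $\Phi$ has at most $w$ legs, these statements give the proposition. In the induction step they show that the plan $(A_1;W_1,\dots,W_{i-1})$ is tidy. In each case below we find admissible $x,y\in W_i$ as in $(\ddagger)$, and apply Lemma~\ref{route} to this shorter plan. We let $\Omega$ consist of the windows of $x$ and $y$, and put into $Z$ all cells which disturb or are disturbed by $x$ or $y$.

If (a) fails, then some $h$ consecutive segments contain $\mu^2$ of the cells in question. Choose $x$ and $y$ among them, with $x$ first. As $x$ is idle, $y$ lies in the slot of the first vertex of $x$. The ending is a single cut based at that vertex, running from the landing point in $x$ to the landing point in $y$.

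If (b) or (c) fails, Lemma~\ref{count}(b) lets us choose $x$ and $y$ among the cells in question so that neither disturbs the other. In (b), their cores are joined by a link which meets only one leg of $\Phi$. Its bridge touches no usable cell, and we add the end of that leg to $Z$. In (c), their cores are joined by a link through the given bridge, which avoids $\Phi$. We add to $Z$ the usable cells of the shorter plan which this bridge touches. In both cases the ending consists of the link, and the two cuts from the landing points in $x$ and $y$ to its ends.

In every case all entries lie in $Q_1,\dots,Q_{n+1}$. So the main cycle contains every piece, and is the only cycle. It contains $s$ and $F$, and no cut meets the support of the base of another. Lemma~\ref{repair}, with $v=s$, contradicts $(\star)$.
\end{proof}

Let $R_0$ be the set of good cells of $W$ with at most $k/(2\lambda^2)$ out-neighbours outside $W$. Then $|W\setminus R_0|\le k/\mu^6+4k/\lambda^6\le k/(2\lambda^2)$. So Lemma~\ref{sink} applies, and we fix the set $R$ which it provides.

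\subsection{Moving one end alone}

A window is \emph{rich} if it contains at least $w/\mu^2$ cells of $R$. All but at most $5\lambda k/\mu^2$ cells of $R$ lie in rich windows. For a rich window $\omega$, let $\omega^+$ be the next rich window along $C$. We say that $\omega$ is \emph{clear of} a set of windows if none of them lies in the stretch from $\omega$ to $\omega^+$, inclusive. Each window lies in at most two such stretches.

An \emph{outlet} of $x\in R$ consists of a \emph{base} $u_x\in x$, a set $U_x\subseteq R$ of at least $k/\lambda^{16}$ in-neighbours of $x$, and a set $O_x\subseteq I(u_x)$. We require that every arrow from $U_x$ to $x$ lands at or after $u_x$, and before all vertices of $O_x$. Thus the subpath from such a landing point to any vertex of $O_x$ is a cut based at $u_x$. The outlet is \emph{sharp} if all these arrows land at $u_x$ and $O_x=I(u_x)$. As $x$ is not spoiled, no link from $O_x$ uses a bridge meeting $\Phi$.

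\begin{lemma}\label{single}
Let $x,y\in R$ be distinct cells with outlets. Let $\Omega\not\ni\omega_1$ be a set of at most $k/w^2$ windows, and let up to two bridges be forbidden. Then there are a directed path $x_0\to\dots\to x_j=x$ in $R$, with $1\le j\le\mu$ and $x_{j-1}\in U_x$, and a double track to $\{x_0,y\}$, with at most $4\mu^2$ pairs and last pair in $U_y$, such that:
\begin{enumerate}
\item The cells of the track and $x_0,\dots,x_{j-1}$ avoid $\Omega$, do not disturb one another or $x$ or $y$, and are not disturbed by $u_x$ or $u_y$.
\item No arrow of the path or the track uses a forbidden bridge, and no two with different tails use the same bridge.
\item The windows of the track contain none of $x_0,\dots,x_j,y$.
\item For $i<j$, going forward along $C$ from $x_i$, we reach a cell of the track before we reach another of $x_0,\dots,x_j,y$ or a window of $\Omega$. This also holds for $i=j$ if the window of $x$ is rich, and clear of $\Omega$, $\omega_1$ and the window of $y$.
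\end{enumerate}
\end{lemma}

\begin{proof}
Reserve $\omega_1$, the windows in $\Omega$, and those of $x$ and $y$. If the window $\omega$ of $x$ satisfies the last condition in (4), reserve $\omega^+$ as well. Take a layering of $R$ from $U_y$. Choose $x_{j-1}\in U_x$, and then repeatedly choose an in-neighbour in an earlier layer, until a cell $x_0$ of the first layer is reached.

Each of these cells is chosen from at least $k/\mu$ possibilities. We take it in a rich window $\omega$ which is clear of the windows reserved so far, and then reserve $\omega$ and $\omega^+$. At most $2k/w^2$ windows are ever reserved, so this excludes at most $5\lambda k/\mu^2+4\lambda^3k/w$ cells. We also avoid the set $Z$ of those usable cells of $A_1\cup W$ which
\begin{itemize}
\item disturb $x$, $y$ or a cell already chosen,
\item are disturbed by $u_x$, $u_y$ or a cell already chosen, or
\item are touched by a bridge which is forbidden or already used.
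\end{itemize}
By Proposition~\ref{tidy}, $|Z|\le\Delta^2$ throughout. So the choices can be made.

The cell $x_0$ has at least $|U_y|/\mu\ge k/\mu^3$ in-neighbours in $U_y$. For each window reserved in the role of $\omega^+$, form a stage from the cells of $R$ in that window and a layering of $R$ from them. Append these stages, in any order, to the plan of Proposition~\ref{tidy}. Since $R\subseteq W$, Lemma~\ref{sink} shows that the result is a plan, and it is tidy. Apply Lemma~\ref{route}, starting from the pool of in-neighbours of $x_0$ in $U_y$, and avoiding the final set $Z$ and all reserved windows which contain no starting set. The track has a pair in each of the windows $\omega^+$, which gives (4).
\end{proof}

\begin{prop}\label{nolink}
Let $x,y\in R$ be distinct cells with outlets. Then $O_x$ and $O_y$ are not linked, provided that
\begin{itemize}
\item[(a)] $u_x$ does not disturb $y$ and $u_y$ does not disturb $x$, or
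\item[(b)] both outlets are sharp, and $\{u_x\}\cup I(u_x)$ is disjoint from $\{u_y\}\cup I(u_y)$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that a link joins $p\in O_x$ to $p'\in O_y$, with $p$ as early as possible. Apply Lemma~\ref{single} with $\Omega=\emptyset$, forbidding the bridge of this link if it has one. The ending consists of this link, the links of the arrows $x_{i-1}\to x_i$, and a cut at each of $x_0,\dots,x_j,y$ from the arriving link to the leaving one. The cuts at $x$ and $y$ are based at $u_x$ and $u_y$, and the others at the first vertices of their cells. By (a) or (b), all cuts are disjoint.

Take the main cycle given by Lemma~\ref{switch}. The only pieces not yet known to lie on it end at the entries in $x_1,\dots,x_j$. The piece ending in $x_i$ is joined by a link to the piece starting at the exit of $x_{i-1}$. By Lemma~\ref{single}(4), the latter piece ends in a cell of the track, and so lies on the main cycle. Hence we have a single cycle $C'$, which contains $s$ and $F$.

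To contradict $(\star)$, it remains to check the condition on legs in Lemma~\ref{repair}. It follows from Lemma~\ref{single}(1) and (a), except for the cuts at $x$ and $y$ in case (b). In that case these cuts delete $C(u_x,p)$ and $C(u_y,p')$, and by the choice of $p$ these two sets are not linked. Follow a leg from a terminal in one of them, until it first reaches $s$ or a vertex of $C$ outside that set. A vertex of $C$ reached in this way is not in the other set. It lies in the support of the relevant base, and so belongs to none of the remaining cuts. Thus the leg meets $C'$.
\end{proof}

Next we show that nearly all links into a segment arrive at one vertex.

\begin{prop}\label{stray}
Let $R'\subseteq R$ consist of cells in rich windows, each with an outlet, and suppose that no cell of $R'$ is disturbed by more than $\Delta$ of the bases. Then we can choose a vertex $v_P$ in every segment $P$ so that there are at most $w^3k$ pairs $(x,P)$, with $x\in R'$, for which $O_x$ is linked to $P-v_P$.
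\end{prop}

We call these pairs \emph{stray}.

\begin{proof}
Say that a cell $z$ \emph{needs} $P$ if $P$ lies in the support of its first vertex or, when $z\in R'$, in the support of $u_z$. Let $d(P)$ be the number of such cells, and $\Omega_P$ the set of their windows. The cells of $P$ need $P$, so $d(P)\ge1$ and the window of $P$ belongs to $\Omega_P$.

Each cell needs at most $4hB$ segments, so $\sum_Pd(P)\le B^2k$. Hence at most $B^2w^2$ segments have $d(P)>k/w^2$, and at most $B^2w$ have $\omega_1\in\Omega_P$. For these segments choose $v_P$ arbitrarily. They account for at most $2B^2w^2\lambda^4k$ stray pairs. It suffices to show that every other segment $P$ has a choice of $v_P$ with at most $w^2d(P)$ stray pairs.

Suppose that $P$ has none. At most $2(d(P)+1)\lambda^3w$ cells of $R'$ lie in windows which are not clear of $\Omega_P\cup\{\omega_1\}$. Avoiding these, choose $x\in R'$ with a link from $O_x$ to some $q\in P$, and then $y\in R'$ with a link from $O_y$ to some $q'\in P-q$. By excluding at most $B^2+\Delta+3\lambda^3w$ further choices of $y$, we may arrange that neither of the two bases disturbs the other cell, and that the window of each cell is clear of the window of the other. The situation is symmetric, so assume that $q$ comes before $q'$. By Proposition~\ref{nolink}(a), the two links do not use the same bridge.

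Apply Lemma~\ref{single} with $\Omega=\Omega_P$, forbidding the bridges of the two links. Form the ending as in the last proof, with these two links in place of the one used there, and with the extra cut $C[q,q']$. The piece ending at $q$ is joined to the piece starting at the exit of $x$, and Lemma~\ref{single}(4) now applies to $x$ too. So again there is a single cycle, containing $s$ and $F$. The extra cut deletes no terminal, and none of the cells used needs $P$. Hence Lemma~\ref{repair} applies and contradicts $(\star)$.
\end{proof}

\subsection{Finding the separator}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R_1$ be the set of cells of $R$ in rich windows. Give each $x\in R_1$ the outlet formed by its first vertex, all its in-neighbours in $R$, and its core. Since these cells are good, Proposition~\ref{stray} applies.

Every $y\in R_1$ has at least $2k/\lambda^{16}$ in-neighbours in $R_1$. Let $P$ be the segment of $y$. If $P$ is in at most $k/\lambda^{16}$ stray pairs, then at least $k/\lambda^{16}$ arrows from $R$ to $y$ land at $v_P$, and $y$ has a sharp outlet with base $u_y=v_P$. This fails for at most $w^3\lambda^{19}$ cells, which we discard. We also discard the at most $\lambda^4k/B$ cells disturbed by more than $\Delta$ of the new bases. We are left with a set $R_2$ of cells with sharp outlets, and $|R\setminus R_2|\le k/\mu$.

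\smallskip
\textbf{Claim:} \emph{The slots $I(u_x)$, for $x\in R_2$, are disjoint, and no two of them are linked.}

Suppose that two of the sets $\{u_x\}\cup I(u_x)$ meet. Then $u_y\in I(u_x)$ for some $x,y\in R_2$. As $|U_y|\ge k/\lambda^{16}$, there is $z\in U_y\cap R_2$ such that $u_x$ does not disturb $z$ and $u_z$ does not disturb $x$. The link of the arrow $z\to y$ joins $I(u_z)$ to $u_y\in I(u_x)$, contrary to Proposition~\ref{nolink}(a). So these sets are disjoint, and Proposition~\ref{nolink}(b) completes the claim.

\smallskip
For $x\in R_2$, let $J_x$ be the union of $I(u_x)$ and the bridges adjacent to it. By the claim, the sets $J_x$ are disjoint and no edge joins two of them. Every vertex of $N(J_x)$ other than $s$ lies on $C$ and is linked to $I(u_x)$.

Apply Proposition~\ref{stray} again, now to $R_2$ with the sharp outlets, and from here on let $v_P$ denote the vertices which this application gives. Let $N_x$ be the set of vertices of $N(J_x)\cap V(C)$ which are not of the form $v_P$, and let $n_x$ be the number of segments meeting $N_x$. Then $\sum_xn_x\le w^3k$.

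As $x$ is not idle, the terminal $t_x=t(u_x)\in J_x$ is defined. A fan from $t_x$ to $N_x$ in $G[J_x\cup N_x]$ is a fan to $C-I(u_x)$. By $(\dagger)$ and Theorem~\ref{menger}, there is a set $Y_x\subseteq(J_x\cup N_x)\setminus\{t_x\}$ of fewer than $n_x+2B$ vertices which meets all paths from $t_x$ to $N_x$ in this graph. Let $Y_0$ be the set of those $v_P$ which lie in some $N(J_x)$, and put
\[
Y=\{s\}\cup Y_0\cup\bigcup_{x\in R_2}Y_x,\qquad
X_0=\{v_P\in Y_0: P\text{ contains a cell of }R\}.
\]
Then $|Y|\le w^4k\le Kk$ and $|X_0|\le|R|$.

Since $Y\cap J_x\subseteq Y_x$, the terminal $t_x$ lies in a component $D_x$ of $G-Y$. By construction $D_x\subseteq J_x$, so these $S$-components are distinct. Every neighbour of $D_x$ is $s$, or lies in $Y_x$, or is a vertex $v_P\in Y_0$ for which $P$ is linked to $I(u_x)$. By Lemma~\ref{cells}(2) and Lemma~\ref{sink}(1), at most $2k/\lambda$ of these segments $P$ contain no cell of $R$. Therefore
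\[
|N(D_x)\setminus X_0|\le1+n_x+2B+2k/\lambda.
\]
All but at most $\lambda w^3$ cells $x\in R_2$ have $n_x\le k/\lambda$. So the number $n$ of components $D_x$ with at most $4k/\lambda$ neighbours outside $X_0$ satisfies $n\ge|R|-k/\lambda+2$.

Finally choose $X\subseteq X_0$ of size $\min\{|X_0|,n-2\}$. This omits at most $k/\lambda$ vertices of $X_0$. Each of our $n\ge|X|+2$ components thus has at most $5k/\lambda\le\eps k$ neighbours outside $X$, which is (2).
\end{proof}

\subsubsection*{Some examples, and what remains open}

The larger side of $K_{k,k+1}$ lies on no cycle. For this set, conclusion (2) forces $|X|\ge(1-\eps)k$, while there are at most $k+1$ components. So the number of components in Theorem~\ref{main} is asymptotically best possible as $\eps\to0$. The same graph is $k$-connected and has no induced $K_{1,k+2}$, so Corollary~\ref{corstar} fails for $r=k+2$.

The neighbours outside $X$ cannot be dispensed with. In a $k$-regular, $k$-connected graph, counting edges shows that no non-empty set $X$ leaves more than $|X|$ components. Yet such graphs can contain sets of at most $10k$ vertices which lie on no cycle \cite{Mer}, and of at most $6k$ vertices when $4$ divides $k$ \cite{MR}. Meredith's graphs are built from copies of $K_{k,k-1}$, and Theorem~\ref{main} shows that every example with at most $k^{1+c}$ prescribed vertices contains a structure of approximately this kind. It does not determine how many vertices of a $k$-regular, $k$-connected graph always lie on a cycle.

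The most interesting question left open is whether the bound on $|S|$ can be removed from Corollary~\ref{cortough}: does every sufficiently tough set of at least three vertices, in any graph, lie on a cycle?

\end{document}
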